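\documentclass[reqno,a4paper,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Cof}{\mathbf{C}}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\TF}{\mathbf{TF}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\leib}{\mathbin{\widehat{\otimes}}}

\title{Extension by Transport and Model Structures}
\author{Claude}
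\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sattler's theorem that builds a right proper model structure from a class of cofibrations and a cylinder with connections.
In place of the equivalence extension property, we use four successive lifts to show that fibrations extend along any cofibration having a retraction up to homotopy.
The proof is self-contained apart from the small object argument, and several hypotheses of the theorem turn out to be unnecessary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper has a main goal and a secondary one.

The main goal is a short proof of a theorem of Sattler~\cite[Theorem~8.1]{sattler}, which appears below as Theorem~\ref{main}.
One starts with a well-behaved class of cofibrations and a cylinder with connections, and defines fibrations by filling of open boxes.
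If fibrations are local and have good path objects, the theorem says that these classes belong to a right proper model structure.
The Kan model structure on simplicial sets is an instance.

The difficulty lies in extending fibrations along trivial cofibrations.
All proofs of the theorem known to us deduce this from the equivalence extension property, the categorical form of the glueing operation of~\cite{cchm}.
This is the route of~\cite{sattler}, and also of the treatments of related settings in~\cite{coquand,gss,awodey,accrs}.
It requires a theory of fibrewise equivalences.
In~\cite{sattler}, this means cylinders in slices, mapping cocylinders, 2-out-of-3 for homotopy equivalences, and the comparison of fibrewise with absolute homotopy equivalences; a calculus of lifting against squares is then needed to apply the result.
In~\cite{gss}, it means a fibration category over each base.
In~\cite{awodey,accrs}, the argument also passes through a fibrant universe.
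Awodey, working without connections, suggests in the introduction of~\cite{awodey} that a more direct proof should exist.

In Sattler's setting, all of this machinery can be omitted.
Suppose that a cofibration $A \to B$ has a retraction up to homotopy.
Transport along the homotopy gives an endomorphism of the total space of any fibration over $A$, and this endomorphism determines an extension over $B$.
We check that the extension is a fibration by making four lifts (Proposition~\ref{transport}).
We never have to show that transport is an equivalence, and no notion of fibrewise equivalence occurs in the proof.
The passage from extension to the model structure is also brief.
It rests on the same fact as the rest of the argument, namely that solvability of a lifting problem is invariant under homotopy.

The secondary goal is to trim the hypotheses.
Extensivity, exhaustiveness, and one of the laws for connections play no role in our proof.
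A separate argument, Proposition~\ref{automatic}, shows that the hypothesis on path objects follows from the others.

Several ingredients are due to others, and we reprove them only to be self-contained.
The object underlying our extension is the one used by Voevodsky~\cite[Theorem~3.4.1]{kl} and in glueing.
Our verification is related to the composition operation for glue types~\cite[Section~6.2]{cchm}, and to the composite types of~\cite{afh}, which are built from coercions instead of equivalences.
The closest statement to Proposition~\ref{transport} is~\cite[Lemma~3.2.6]{gss}, which treats strong homotopy equivalences of simplicial sets by way of equivalence extension.
The proof of the Frobenius property is that of Gambino and Sattler~\cite{gs}, and the induction over cells is that of~\cite[Lemma~7.5]{sattler}.
We define weak equivalences as Cisinski does~\cite{cisinski}.
That extension of fibrations yields a model structure is the idea of~\cite[Section~2]{sattler}; our criterion is a variant of its later forms in~\cite[Theorem~3.31]{cs} and~\cite[Section~4]{awodey}.
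We use the axiom of choice freely.

\subsection*{Organization of the paper}

Section~\ref{sec:criterion} stands on its own and reduces the existence of a right proper model structure to two conditions.
The remaining sections verify them.
Section~\ref{sec:setting} lists the hypotheses.
Section~\ref{sec:frobenius} proves the first condition, the Frobenius property, and Section~\ref{sec:extension} proves the second, extension of fibrations to a fibrant base.
Section~\ref{sec:result} contains the main theorem, followed by the discussion of its hypotheses and the case of simplicial sets.

\section{A cylindrical criterion}
\label{sec:criterion}

Let $\E$ be a complete and cocomplete category with weak factorization systems (wfs's) $(\Cof, \TF)$ and $(\TC, \F)$ satisfying $\TC \subseteq \Cof$, and hence $\TF \subseteq \F$.
The members of $\Cof$, $\TF$, $\TC$, $\F$ are called cofibrations, trivial fibrations, trivial cofibrations, and fibrations.

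\subsection{Homotopies}

Let $I$ be a cocontinuous endofunctor of $\E$ with natural transformations $\delta_0, \delta_1 \co \Id \to I$ and $\epsilon \co I \to \Id$ such that $\epsilon \delta_k = \id$.
Here and below, $k$ ranges over $\{0, 1\}$.
Put $i = [\delta_0, \delta_1]$.
A map $m \co U \to V$ induces the Leibniz applications
\[
\delta_k \leib m \co IU +_U V \to IV,
\qquad
i \leib m \co IU +_{U + U} (V + V) \to IV.
\]
In this section, we assume:
\begin{enumerate}[label=(H.\arabic*)]
\item \label{H1} $0 \to V$ and $i \co V + V \to IV$ are cofibrations for every object $V$,
\item \label{H2} $\delta_k \leib m \in \TC$ for $m \in \Cof$,
\item \label{H3} $i \leib m \in \TC$ for $m \in \TC$.
\end{enumerate}

A \emph{homotopy} is a map $H \co IV \to X$.
Its \emph{ends} are the maps $H_k = H \delta_k$, and it is \emph{constant} if it factors through $\epsilon$.
For $u \co U \to V$, we write $H \cdot u$ for the homotopy $H \circ Iu$, whose ends are $H_k u$.
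When $u$ is understood, we denote restriction along it, of maps and of homotopies, by $(-)|_U$.

A \emph{lifting problem} of $m \co U \to V$ against $p \co X \to A$ is a pair $(a, b)$ with $pa = bm$.
A \emph{solution} is a map $d \co V \to X$ with $dm = a$ and $pd = b$.
A \emph{homotopy of lifting problems} is a pair of homotopies $H \co IU \to X$ and $L \co IV \to A$ with $pH = L|_U$.
Its ends are the lifting problems $(H_k, L_k)$.

\begin{lemma} \label{lifting}
Let $(H, L)$ be a homotopy of lifting problems of a cofibration $m \co U \to V$ against a fibration $p \co X \to A$.
\begin{enumerate}
\item
Given a solution $d$ of $(H_k, L_k)$, there is $G \co IV \to X$ with $G|_U = H$, $pG = L$, and $G_k = d$.
In particular, if one end of $(H, L)$ has a solution, then so does the other.
\item
If $m \in \TC$, then both ends of $G$ can be prescribed to be given solutions of the ends of $(H, L)$.
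In particular, any two solutions of one lifting problem of $m$ against $p$ are the ends of a homotopy $G$ with $G|_U$ and $pG$ constant.
\end{enumerate}
\end{lemma}

\begin{proof}
These are the lifting properties asserted by~\ref{H2} and~\ref{H3}, respectively.
\end{proof}

Taking $U = 0$ in part~(i), we see that a homotopy lifts along a fibration, with a prescribed lift of either end.

\subsection{Weak equivalences}

Let $\simeq$ be the equivalence relation on maps generated by $H_0 \simeq H_1$ for all homotopies $H$.
It is compatible with composition on both sides.
Write $[A, Z]$ for the set of classes of maps $A \to Z$.

\begin{definition}
A map $A \to B$ is a \emph{weak equivalence} if $[B, Z] \to [A, Z]$ is bijective for every fibrant $Z$.
\end{definition}

The class $\W$ of weak equivalences satisfies 2-out-of-3 and is closed under retracts, since this is true of bijections.

\begin{lemma} \label{trivial-is-weak}
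Trivial fibrations and trivial cofibrations are weak equivalences.
\end{lemma}

\begin{proof}
Let $q \co Y \to B$ be a trivial fibration.
By~\ref{H1}, it has a section $s$, and the lifting problem $([sq, \id], q\epsilon)$ of $i \co Y + Y \to IY$ against $q$ has a solution.
Thus $qs = \id$ and $sq \simeq \id$, so $q \in \W$.

Let $j \co A \to B$ be a trivial cofibration and $Z$ fibrant.
Every map $A \to Z$ extends to $B$, which gives surjectivity.
Suppose that $u, v \co B \to Z$ satisfy $uj \simeq vj$.
Choose maps $uj = a_0, \ldots, a_n = vj$ with $n \geq 1$ such that consecutive ones are the ends of a homotopy, in some order.
Extend each of them to $B$, using $u$ for the first and $v$ for the last.
By Lemma~\ref{lifting}(ii) for $Z \to 1$, consecutive extensions are again the ends of a homotopy.
Hence $u \simeq v$.
\end{proof}

\begin{lemma} \label{fibrant-base}
Let $q \co Y \to B$ be a fibration with $B$ fibrant.
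If $q \in \W$, then $q \in \TF$.
\end{lemma}

\begin{proof}
Both $Y$ and $B$ are fibrant.
Surjectivity of $[B, Y] \to [Y, Y]$ gives $s \co B \to Y$ with $sq \simeq \id$.
Injectivity of $[B, B] \to [Y, B]$ then gives $qs \simeq \id$.
Starting from $s$, lift the homotopies connecting $qs$ to $\id$ along $q$, one after another.
This does not change the class of $s$, so we may assume $qs = \id$.

Fix a cofibration $m \co U \to V$.
Call $a \co U \to Y$ \emph{good} if every lifting problem of the form $(a, b)$ of $m$ against $q$ has a solution.
For any $a$, the map $sqa$ is good, because $sb$ solves $(sqa, b)$.
As $sqa \simeq a$, it remains to show that goodness passes from either end $H_k$ of a homotopy $H \co IU \to Y$ to the other.

Consider a lifting problem $(H_{1-k}, b)$.
By Lemma~\ref{lifting}(i) for $B \to 1$, there is $L \co IV \to B$ with $L|_U = qH$ and $L_{1-k} = b$.
The problem $(H_k, L_k)$ has a solution since $H_k$ is good.
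By Lemma~\ref{lifting}(i) for $q$, so does $(H_{1-k}, b)$.
\end{proof}

We say that a fibration $p \co X \to A$ \emph{extends} along $j \co A \to B$ if there is a pullback square
\begin{equation} \label{extension-square}
\begin{gathered}
\xymatrix{
  X \ar[r] \ar@{->>}[d]_{p} & Y \ar@{->>}[d]^{q} \\
  A \ar[r]_{j} & B
}
\end{gathered}
\end{equation}
in which $q$ is a fibration.

\begin{theorem} \label{criterion}
In addition to \ref{H1}--\ref{H3}, suppose that:
\begin{enumerate}
\item pullback along a fibration preserves trivial cofibrations (the Frobenius property),
\item every fibration extends along some trivial cofibration with fibrant codomain.
\end{enumerate}
Then $(\Cof, \W, \F)$ is a right proper model structure with $\Cof \cap \W = \TC$ and $\F \cap \W = \TF$.
\end{theorem}

\begin{proof}
Lemma~\ref{trivial-is-weak} gives $\TC \subseteq \Cof \cap \W$ and $\TF \subseteq \F \cap \W$.
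Given $p \in \F \cap \W$, use~(ii) to choose a square~\eqref{extension-square} with $j \in \TC$ and $B$ fibrant.
Its top map is in $\TC$ by~(i), so $q \in \W$ by 2-out-of-3.
By Lemma~\ref{fibrant-base}, the map $q$ is a trivial fibration, and hence so is its pullback $p$.
Thus $\F \cap \W = \TF$.

By 2-out-of-3, it follows that a $(\TC, \F)$-factorization of a weak equivalence $w$ has its second factor in $\TF$.
If $w$ is a cofibration, it lifts against this second factor and is therefore a retract of the first.
Thus $\Cof \cap \W = \TC$, and we have a model structure.
The same factorization shows that it is right proper, since pullback along a fibration preserves both $\TC$ and $\TF$.
\end{proof}

\section{The setting}
\label{sec:setting}

We now fix the hypotheses for the rest of the paper.
Each of them is among those of~\cite[Theorem~8.1]{sattler}.

\subsection{Category and cylinder}
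\label{sub:cylinder}

Let $\E$ be locally presentable and locally cartesian closed.
Pullback $f^*$ along any map then has a right adjoint $f_*$, so colimits are stable under pullback.

Let $I$ be an endofunctor having a right adjoint, equipped with endpoint inclusions $\delta_0, \delta_1$ and a contraction $\epsilon$ as in Section~\ref{sec:criterion}.
We require the endpoints to be \emph{disjoint}: for each $V$, the pullback of $\delta_0, \delta_1 \co V \to IV$ is initial.
We also require \emph{connections}, that is, natural transformations $c^k \co II \to I$ whose components, regarded as homotopies $I(IV) \to IV$, satisfy
\begin{equation} \label{connections}
(c^k)_k = c^k \cdot \delta_k = \delta_k \epsilon,
\qquad
(c^k)_{1-k} = c^k \cdot \delta_{1-k} = \id.
\end{equation}

\subsection{Cofibrations}
\label{sub:cofibrations}

Let $(\Cof, \TF)$ be a cofibrantly generated wfs such that:
\begin{enumerate}[label=(C.\arabic*)]
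\item \label{C1} cofibrations are monomorphisms, and pushouts along them are van Kampen,
\item \label{C2} cofibrations are closed under pullback and finite union, including the empty union $0 \to V$,
\item \label{C3} $I$ preserves cofibrations, and the components of $\delta_0$ and $\delta_1$ are cofibrations.
\end{enumerate}
Condition~\ref{C1} is adhesiveness in the form in which~\cite{sattler} uses it.
We need the following half of the van Kampen property.
Suppose that the bottom face of a commuting cube is a pushout along a cofibration, the top face is a pushout, and the two side faces over the bottom span are pullbacks.
Then the other two side faces are pullbacks.

The union of subobjects $U, U'$ of $V$ is the pushout $P = U +_{U \cap U'} U'$.
Indeed, by stability of colimits, $P \to V$ becomes invertible after pullback to $U$, $U'$, or $U \cap U'$, hence also after pullback to $P$, so it is a monomorphism.
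Since $I$ preserves pushouts, homotopies on $U$ and $U'$ that agree on $U \cap U'$ combine to a homotopy on $U \cup U'$.

\begin{lemma} \label{boxes}
If $m \co U \to V$ is a cofibration, then so are $i \co V + V \to IV$, $\delta_k \leib m$, and $i \leib m$.
\end{lemma}

\begin{proof}
We claim that the cofibrations $Im \co IU \to IV$ and $\delta_k \co V \to IV$ intersect in $U$.
Suppose that $\delta_k v = (Im) w$ for generalized elements $v$ and $w$.
Applying $\epsilon$ gives $v = m \epsilon w$.
Then $(Im) \delta_k \epsilon w = \delta_k v = (Im) w$, so $w = \delta_k \epsilon w$.
Thus $v$ and $w$ both come from $\epsilon w$, proving the claim.

Hence $\delta_k \leib m$ is the union of $Im$ and $\delta_k$.
By disjointness, $i$ is the union of $\delta_0$ and $\delta_1$.
By the claim and stability of coproducts, $i$ meets $Im$ in $U + U$, so their union is $i \leib m$.
All three are cofibrations by~\ref{C2} and~\ref{C3}.
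\end{proof}

\subsection{Fibrations}
\label{sub:fibrations}

Let $\F$ consist of the maps with the right lifting property against $\delta_k \leib m$ for both $k$ and all $m \in \Cof$.
Let $\TC$ consist of the maps with the left lifting property against $\F$.
Since $I$ has a right adjoint, so do the endofunctors $\delta_k \leib (-)$ and $i \leib (-)$ of the arrow category.
By adjointness, $\F$ is already determined by the set $\J$ of maps $\delta_k \leib m$ with $m$ a generating cofibration.

A \emph{cell complex} is a transfinite composite of pushouts of maps in $\J$.
The small object argument~\cite[Theorem~2.1.14 and Corollary~2.1.15]{hovey} says that every map factors as a cell complex followed by a fibration, and that $\TC$ consists of the retracts of cell complexes.
In particular, $(\TC, \F)$ is a cofibrantly generated wfs.
The last two hypotheses are:
\begin{enumerate}[label=(A.\arabic*)]
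\item \label{A1} the right adjoint of $i \leib (-)$ preserves fibrations,
\item \label{A2} fibrations are \emph{local}: the colimit in $\E^\to$ of a diagram of fibrations and pullback squares is a fibration, provided the colimit cocone also consists of pullback squares.
\end{enumerate}

We are now in the situation of Section~\ref{sec:criterion}.
The inclusion $\TC \subseteq \Cof$ and~\ref{H1} follow from Lemma~\ref{boxes} and~\ref{C2}.
Condition~\ref{H2} holds by definition, and~\ref{H3} is the adjoint form of~\ref{A1}.

\section{Strong homotopy equivalences}
\label{sec:frobenius}

This section follows~\cite{gs}.
Because cofibrations are monomorphisms, the relevant notion can be expressed with a single homotopy.

\begin{definition} \label{strong}
A cofibration $j \co A \to B$ is a \emph{strong homotopy equivalence} if, for some $k$, there is a homotopy $K \co IB \to B$ such that $K_{1-k} = \id$ and both $K_k$ and $K|_A$ factor through $j$.
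\end{definition}

In this situation, we write $K_k = jg$ and $K|_A = jh$ with $g \co B \to A$ and $h \co IA \to A$.
Cancelling $j$ gives $h_{1-k} = \id$ and $h_k = gj$.
Thus $g$ is a retraction of $j$ up to the homotopy $h$.

\begin{lemma} \label{strong-properties}
The class of cofibrations that are strong homotopy equivalences
\begin{enumerate}
\item contains $\J$,
\item is closed under pullback along fibrations,
\item is contained in $\TC$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), let $j = \delta_k \leib m$ with $m \co U \to V$, and take $K = c^k \co I(IV) \to IV$.
By~\eqref{connections} and naturality, $K_{1-k} = \id$ and the maps
\[
K_k = \delta_k \epsilon,
\qquad
K \cdot \delta_k = \delta_k \epsilon,
\qquad
K \cdot Im = Im \circ c^k
\]
factor through $j$.
The last two give the required factorization on the union of $\delta_k$ and $Im$, which is $j$.

For~(ii), let $j$ and $K$ be as in Definition~\ref{strong} and let $p \co Y \to B$ be a fibration.
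Lift $K \cdot p$ to $K' \co IY \to Y$ with $K'_{1-k} = \id$.
The composites of $K'_k$ and $K'|_{p^*A}$ with $p$ factor through $A$, so these two maps factor through $p^*A$.

For~(iii), let $(a, b)$ be a lifting problem of $j$ against a fibration.
It is one end of the homotopy of lifting problems $(ah, bK)$.
The other end $(agj, bjg)$ is solved by $ag$, so Lemma~\ref{lifting}(i) applies.
\end{proof}

\begin{corollary} \label{frobenius}
Pullback along a fibration preserves trivial cofibrations.
\end{corollary}

\begin{proof}
Consider the maps $A \to B$ whose pullback along every fibration $Y \to B$ lies in $\TC$.
They include $\J$ by Lemma~\ref{strong-properties}.
They are closed under pushout, transfinite composition, and retracts, because $\TC$ is and because colimits and fibrations are stable under pullback.
\end{proof}

\section{Extension by transport}
\label{sec:extension}

We come to the main step.
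Let $A \to B$ be a cofibration with a retraction $g$ up to homotopy, and let $X \to A$ be a fibration.
Informally, a point of the extension over $b \in B$ will be a point $y$ of $X$ over $g(b)$ together with, in case $b \in A$, a point $x$ over $b$ whose transport along the homotopy is $y$.

\begin{proposition}[Extension by transport] \label{transport}
Let $j \co A \to B$ be a cofibration.
Suppose there are a map $g \co B \to A$ and a homotopy $h \co IA \to A$ whose ends are $\id$ and $gj$, in either order.
Then every fibration $p \co X \to A$ extends along $j$.
\end{proposition}

\begin{proof}
Our hypotheses are symmetric in the two ends, so assume $h_0 = \id$ and $h_1 = gj$.
Lift $h \cdot p$ to a homotopy $H \co IX \to X$ with $H_0 = \id$, and let $t = H_1$ be the resulting \emph{transport}.
Since $pt = gjp$, it induces a map $\bar{t} \co X \to j^*g^*X$ over $A$.
Define $Y$ by the following pullback in $\E_{/B}$, where the bottom map is the unit:
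\[
\xymatrix{
  Y \ar[r] \ar[d] & j_*X \ar[d]^{j_*\bar{t}} \\
  g^*X \ar[r] & j_*j^*g^*X \rlap{.}
}
\]
Given $b \co V \to B$, write $b_A \co V_A \to A$ for its pullback along $j$.
By adjointness, maps $V \to Y$ over $B$ correspond, naturally in $V$, to pairs of maps $x \co V_A \to X$ and $y \co V \to X$ with
\begin{equation} \label{points}
px = b_A,
\qquad
py = gb,
\qquad
y|_{V_A} = tx.
\end{equation}
If $b$ factors through $A$, then $V_A = V$, and such a pair is just a map $x \co V \to X$ over $A$.
Hence $j^*Y \cong X$ over $A$.

It remains to show that $Y \to B$ is a fibration.
Take a trivial cofibration $U \to V$, a map $b \co V \to B$, and a pair $(x^U, y^U)$ satisfying~\eqref{points} for $b|_U$.
We must extend this pair to $V$.
Note that $U_A = U \cap V_A$, and that $n \co U_A \to V_A$ and $U \cup V_A \to V$ are cofibrations by~\ref{C2}.

\emph{Step 1: a first approximation to $y$.}
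Since $p$ is a fibration, $y^U$ extends to a map $y' \co V \to X$ with $py' = gb$.

\emph{Step 2: the map $x$.}
The pair $(H \cdot x^U, h \cdot b_A)$ is a homotopy of lifting problems of $n$ against $p$.
Its end $(tx^U, gjb_A)$ is solved by $y'|_{V_A}$.
Lemma~\ref{lifting}(i) gives $G \co IV_A \to X$ with
\[
G|_{U_A} = H \cdot x^U,
\qquad
pG = h \cdot b_A,
\qquad
G_1 = y'|_{V_A}.
\]
Put $x = G_0$.
Then $x$ extends $x^U$ and $px = b_A$.

\emph{Step 3: comparing $y'$ with $tx$.}
The maps $G, H \cdot x \co IV_A \to X$ both lie over $h \cdot b_A$, restrict to $H \cdot x^U$ on $IU_A$, and restrict to $x$ along $\delta_0$.
So they solve the same lifting problem of the trivial cofibration $\delta_0 \leib n$ against $p$.
By Lemma~\ref{lifting}(ii), there is $N \co I(IV_A) \to X$ with $N_0 = G$ and $N_1 = H \cdot x$ such that $N|_{IU_A}$ and $pN$ are constant.
The homotopy $M = N \cdot \delta_1 \co IV_A \to X$ then has ends
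\[
M_0 = G \delta_1 = y'|_{V_A},
\qquad
M_1 = (H \cdot x) \delta_1 = tx,
\]
and both $M|_{U_A}$ and $pM$ are constant.

\emph{Step 4: the map $y$.}
Combine $M$ with the constant homotopy $y^U \epsilon$ to obtain a homotopy $M'$ on $U \cup V_A$.
Then $(M', gb\epsilon)$ is a homotopy of lifting problems of $U \cup V_A \to V$ against $p$.
Its end at $0$ is solved by $y'$, so its end at $1$ has a solution $y$ by Lemma~\ref{lifting}(i).
This means that $y|_U = y^U$, $y|_{V_A} = tx$, and $py = gb$.
Thus $(x, y)$ satisfies~\eqref{points} and extends $(x^U, y^U)$.
\end{proof}

\begin{corollary} \label{cells}
Fibrations extend along cell complexes.
\end{corollary}

\begin{proof}
Let $(B_\alpha)_{\alpha \leq \lambda}$ be the chain presenting a cell complex, and let $Y_0 \to B_0$ be a fibration.
We recursively construct a chain of fibrations $Y_\alpha \to B_\alpha$ and pullback squares.

At a successor stage, $B_{\alpha+1} = B_\alpha +_S T$ with $S \to T$ in $\J$.
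Pull $Y_\alpha$ back to a fibration $Y_S \to S$.
By Lemma~\ref{strong-properties}(i) and Proposition~\ref{transport}, it extends to a fibration $Y_T \to T$.
Put $Y_{\alpha+1} = Y_\alpha +_{Y_S} Y_T$.
By~\ref{C1}, the map $Y_{\alpha+1} \to B_{\alpha+1}$ pulls back to the given fibrations over $B_\alpha$, $T$, and $S$.
It is therefore a fibration by~\ref{A2}.

At a limit stage $\mu$, put $Y_\mu = \operatorname{colim}_{\beta < \mu} Y_\beta$.
Each $B_\beta \to B_\mu$ is a cofibration, hence a monomorphism.
For $\alpha < \mu$, stability of colimits thus gives
\[
B_\alpha \times_{B_\mu} Y_\mu
\cong \operatorname*{colim}_{\alpha \leq \beta < \mu} B_\alpha \times_{B_\mu} Y_\beta
\cong \operatorname*{colim}_{\alpha \leq \beta < \mu} B_\alpha \times_{B_\beta} Y_\beta
\cong Y_\alpha.
\]
Again, $Y_\mu \to B_\mu$ is a fibration by~\ref{A2}.
\end{proof}

\section{Existence of the model structure}
\label{sec:result}

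Both conditions of the criterion are now available.

\begin{theorem}[Main theorem] \label{main}
Let $\E$ be locally presentable and locally cartesian closed.
Let $I$ be a left adjoint functorial cylinder with a contraction, disjoint endpoints, and connections, as in Subsection~\ref{sub:cylinder}.
Let $(\Cof, \TF)$ be a cofibrantly generated wfs satisfying \ref{C1}--\ref{C3}.
Let $(\TC, \F)$ be the wfs generated by the maps $\delta_k \leib m$ with $k \in \{0, 1\}$ and $m \in \Cof$, and assume~\ref{A1} and~\ref{A2}.

Then $(\Cof, \TF)$ and $(\TC, \F)$ are the wfs's of a right proper combinatorial model structure on~$\E$.
\end{theorem}

\begin{proof}
We checked the standing assumptions of Theorem~\ref{criterion} in Subsection~\ref{sub:fibrations}.
Its condition~(i) is Corollary~\ref{frobenius}.
For condition~(ii), given a fibration over $A$, factor $A \to 1$ as a cell complex followed by a fibration and apply Corollary~\ref{cells}.
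The model structure is combinatorial because both wfs's are cofibrantly generated and $\E$ is locally presentable.
\end{proof}

\begin{remark}
This proves~\cite[Theorem~8.1]{sattler} in full.
That statement has the same conclusion and three further hypotheses: that $\E$ is infinitary extensive, that cofibrations are exhaustive, and that $\epsilon c^k = \epsilon\epsilon$.
We have used none of them.
\end{remark}

One more hypothesis can be removed.
In~\cite[Remark~4.3]{sattler}, condition~\ref{A1} is obtained from a symmetry of $II$; see also the comparison with Cisinski's naive fibrations in~\cite[Section~2]{gs}.
Connections alone suffice.

\begin{proposition} \label{automatic}
Condition~\ref{A1} follows from the hypotheses of Subsections~\ref{sub:cylinder} and~\ref{sub:cofibrations}.
\end{proposition}

\begin{proof}
We use only Lemmas~\ref{lifting}(i), \ref{boxes}, and~\ref{strong-properties}(i), none of which depends on~\ref{A1}.
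By adjointness, it suffices to lift the cofibration $i \leib j$ against a fibration $p \co X \to Z$ for each $j \co A \to B$ in $\J$.
Let $k$, $K$, $g$, $h$ exhibit $j$ as a strong homotopy equivalence.

A lifting problem is a tuple $(L, G, u, v)$, where $(G, L)$ is a homotopy of lifting problems of $j$ against $p$ and $u, v \co B \to X$ solve its ends at $0$ and $1$.
Since $I$ preserves colimits, a homotopy of such problems is a tuple of homotopies $(L', G', u', v')$ with
\[
pG' = L' \cdot Ij,
\quad
pu' = L' \cdot \delta_0,
\quad
pv' = L' \cdot \delta_1,
\quad
u' \cdot j = G' \cdot \delta_0,
\quad
v' \cdot j = G' \cdot \delta_1.
\]
Fix a problem $(L, G, u, v)$ and put $a = G_1$ and $b = L_1$.
Lemma~\ref{lifting}(i) for $j$ shows that $(L, G, u, w)$ is solvable for some solution $w$ of $(a, b)$.

We now apply Lemma~\ref{lifting}(i) twice to $i \leib j$.
The homotopy $(bK \cdot \epsilon,\ ah \cdot \epsilon,\ wK,\ vK)$ has ends $(bjg\epsilon, agj\epsilon, ag, ag)$ and $(b\epsilon, a\epsilon, w, v)$.
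The former is solved by $ag\epsilon$, so the latter has a solution $M$.
Then $(L\epsilon, G\epsilon, u\epsilon, M)$ is a homotopy from $(L, G, u, w)$ to $(L, G, u, v)$, which is therefore solvable.
\end{proof}

We close with the classical example.

\begin{corollary}[Kan model structure]
The monomorphisms and the Kan fibrations are the cofibrations and fibrations of a right proper model structure on simplicial sets.
\end{corollary}

\begin{proof}
Take $I = \Delta^1 \times (-)$, with connections induced by minimum and maximum.
The monomorphisms are generated by the maps $\partial\Delta^n \to \Delta^n$, and \ref{C1}--\ref{C3} are checked levelwise in sets.
By~\cite[Chapter~IV, Section~2]{gz}, the maps $\delta_k \leib m$ with $m$ a monomorphism have the same saturation as the horn inclusions, so $\F$ is the class of Kan fibrations.
It is local because every map from $\Delta^n$ to a colimit factors through an object of the diagram.
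Now apply Proposition~\ref{automatic} and Theorem~\ref{main}.
\end{proof}

\end{document}
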